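\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FO}{\mathbf{FO}}
\newcommand{\MSO}{\mathbf{MSO}}
\newcommand{\bh}{\operatorname{bh}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Aperiodic two-way transducers and $\FO$-transductions:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Carton and Dartois proved that a function on finite words is an
  $\FO$-transduction if and only if an aperiodic two-way transducer realizes
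  it. We give a short proof of this theorem. It builds a single transducer,
  and needs no model with look-around, no composition theorem and no
  decomposition theorem. Wherever this transducer is started, and in whatever
  state, it goes on to follow the output of the transduction on some input.
  Its aperiodicity is then inherited from the formulas.
\end{abstract}

\section{Introduction}

Regular languages of finite words can be described by one-way or two-way
automata~\cite{She59}, by finite monoids, or by sentences of monadic
second-order logic ($\MSO$)~\cite{Buc60}. These descriptions remain in step
when one passes to first-order logic ($\FO$). By the theorems of
Sch\"utzenberger~\cite{Sch65} and of McNaughton and Papert~\cite{MP71}, the
$\FO$-definable languages are those recognized by finite aperiodic monoids.

Both correspondences have a counterpart for functions. Engelfriet and
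Hoogeboom~\cite{EH01} showed that deterministic two-way transducers capture
the $\MSO$-transductions of Courcelle~\cite{Cou94} from words to words. Carton
and Dartois~\cite{CD15} showed that those with an aperiodic transition monoid
capture the $\FO$-transductions.

The hard part of the latter theorem is the passage from logic to machines. A
machine that evaluates formulas stores information about the input on both
sides of its head. Its transition monoid, however, records the runs from
\emph{all} states, including those in which this information is wrong. These
runs too must be shown not to count modulo any integer.

\subsection*{Contribution}

We give a direct proof of the theorem of Carton and Dartois, with the theorem
on languages quoted above as its only external ingredient.

Our transducer stores the images, in an aperiodic monoid, of the prefix and of
the suffix around its head. When the head moves, one image is multiplied by a
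letter, and a letter has to be cancelled from the other. We make cancellation
unambiguous by a subroutine that \emph{does not look at the stored images}.
Updating the images then amounts to applying a partial bijection, or its
inverse. Thus the transducer may hold wrong information, but it never
contradicts itself, and what it holds is the right information for some other
input word. It follows the output of the transduction on that word, and so it
cannot count because the formulas cannot.

\subsection*{Related work}

The proof in~\cite{CD15} goes through transducers with $\FO$ look-around and
then with star-free look-around, for which it introduces a second notion of
aperiodicity, by context paths. Look-around is removed by repeated use of a
composition theorem for an aperiodic one-way and an aperiodic two-way
transducer, proved by a case analysis of the runs of the composite machine. We
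dispense with the two intermediate models, the second notion of aperiodicity
and the composition theorem. For the easy direction, from machines to logic,
our argument is essentially that of~\cite{CD15}.

We know of two other routes for the hard direction. Filiot, Krishna and
Trivedi~\cite{FKT14} translate $\FO$-transductions into aperiodic streaming
string transducers, which Dartois, Jecker and Reynier~\cite{DJR18} translate
into aperiodic two-way transducers. The second step invokes the composition
theorem of~\cite{CD15}. Nguy\~{\^e}n, No\^us and Pradic~\cite{NNP23} obtain
transducers that are even planar and reversible. They rely on a factorization
of $\FO$-transductions due to Boja\'nczyk, Daviaud and Krishna~\cite{BDK18},
on the Krohn--Rhodes theorem, and on closure under composition.

Several of our ideas are borrowed. Finding a position again by following two
runs until they merge is the device of Hopcroft and Ullman~\cite{HU67}, also
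used in~\cite{CJ77,CD15}. There it serves to find the predecessor of the
stored state, when the head moves backwards. Our variant ignores the stored
state and is called at every step. That reversibility makes two-way
simulations easy is a lesson of Dartois, Fournier, Jecker and
Lhote~\cite{DFJL17}. Jumps are replaced by walks in~\cite{EH01}, and the bound
on the number of jumps over a position is a standard argument; compare
\cite{Boj14,FKT14}.

\subsection*{Structure}

Section~\ref{sec:def} recalls the two models and Section~\ref{sec:main} states
the theorem. Section~\ref{sec:probe} presents the subroutine for cancellation.
The two directions are proved in Sections~\ref{sec:easy} and~\ref{sec:hard}.

\section{Definitions}\label{sec:def}

We fix an input alphabet $A$ and an output alphabet $B$, and we set
$\hA=A\uplus\{\lm,\rmk\}$. A \emph{marked word} is a word $\lm w\rmk$ with
$w\in A^*$.

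\subsection{Two-way transducers}

\begin{definition}[Two-way transducer]
  A (deterministic) \emph{two-way transducer} $\cA$ has a finite set $Q$ of
  states, an initial state $q_0$, a set $F$ of final states, and two partial
  functions $\delta\colon Q\times\hA\to Q\times\{-1,0,+1\}$ and
  $\gamma\colon Q\times\hA\to B^*$ with the same domain. No transition moves
  left from $\lm$ or right from~$\rmk$.
\end{definition}

A \emph{configuration} is a pair $(p,i)$ of a state and a position. If $i$
carries the letter $a$ and $\delta(p,a)=(q,d)$, then $\cA$ outputs
$\gamma(p,a)$ and proceeds to $(q,i+d)$. On input $w$, it is started in state
$q_0$ on the first position of $\lm w\rmk$. It halts and accepts as soon as it
is on $\rmk$ in a final state, and the image of $w$ is then the concatenation
of the outputs. In all other cases $w$ has no image. One can make $\delta$
total by adding a non-final sink state that does not move, and this affects
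nothing below.

\subsection{Transition monoid}

For a nonempty word $w\in A^*$, the \emph{behavior} $\bh_{\ell r}(w)$ consists
of the pairs $(p,q)$ such that the run started in state $p$ on the leftmost
letter of $w$ leaves $w$ on the right, in state~$q$. The behaviors
$\bh_{\ell\ell}$, $\bh_{r\ell}$ and $\bh_{rr}$ correspond to the other choices
of a starting side and an exit side. The empty word is crossed in either
direction without change of state. Since a run on $uv$ splits into runs on $u$
and on $v$, having the same four behaviors is a congruence on $A^*$. Its index
is finite.

\begin{definition}[Aperiodicity]
  The quotient of $A^*$ by this congruence is the \emph{transition monoid}
  of~$\cA$. A finite monoid is \emph{aperiodic} if the sequence of powers of
  each element is eventually constant, and $\cA$ is \emph{aperiodic} if its
  transition monoid is.
\end{definition}

\subsection{$\FO$ graph transductions}

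Formulas are first-order, with the letter predicates and the order on
positions.

\begin{definition}[$\FO$-transduction]
  An \emph{$\FO$ graph transduction}, or \emph{$\FO$-transduction}, consists
  of a sentence $\varphi_{dom}$, a finite set $C$ of \emph{copies}, and
  formulas $\varphi^c_b(x)$ and $\varphi^{c,c'}_{\leq}(x,y)$ for $c,c'\in C$
  and $b\in B$. For each $c$, the formulas $\varphi^c_b$ exclude one another.
\end{definition}

On a given word, $(c,i)$ is a \emph{node} with label $b$ if $\varphi^c_b(i)$
holds, and two nodes satisfy $(c,i)\leq(c',j)$ if
$\varphi^{c,c'}_{\leq}(i,j)$ holds. The word is in the domain if it satisfies
$\varphi_{dom}$ and the nodes are linearly ordered. Its image is then the
sequence of their labels. Being in the domain is a first-order property.

\begin{example}\label{exa:double}
  The function $w\mapsto ww$ is defined with two copies, the first placed
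  entirely before the second. It is also realized by a transducer with three
  states, which respectively copy the input, go back, and copy it again. All
  nonempty words have the same behaviors, so this transducer is aperiodic.
\end{example}

We evaluate the formulas on $\lm w\rmk$, and we require that only marked words
satisfy $\varphi_{dom}$. In~\cite{CD15} they are evaluated on $w$. To pass
from that convention to ours, restrict all variables to the inner positions.
To go back, distinguish for each variable whether it denotes $\lm$, $\rmk$ or
an inner position, and move the nodes that lie on endmarkers to new copies of
the first position of~$w$. The only difference is thus that, without
endmarkers, the empty word has no nodes and cannot have a nonempty image.

\subsection{Profiles}

Let $h$ be a morphism from $\hA^*$ to a finite monoid. The
\emph{$h$-profile} of a tuple of positions in a word consists of their
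relative order, their letters, and the images under $h$ of the possibly empty
factors before, between and after them. The profile of one position is thus a
triple $(s,a,t)$, and we call $(s,t)$ the \emph{context} of this position.

The theorem of Sch\"utzenberger, McNaughton and Papert~\cite{Sch65,MP71}
states that a language is $\FO$-definable if and only if it is recognized by a
morphism into a finite aperiodic monoid, with effective translations. We use
it in the following well-known form.

\begin{lemma}\label{lem:profile}
  \begin{enumerate}
  \item[(a)] For every finite set of formulas, there is a surjective morphism
    $h$ onto a finite aperiodic monoid such that the truth of each formula
    depends only on the $h$-profile of its arguments.
  \item[(b)] If $h$ is a morphism into a finite aperiodic monoid, then having
    a given $h$-profile is $\FO$-definable.
  \end{enumerate}
\end{lemma}

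\begin{proof}
  For (a), encode the free variables by extra bits on the letters. Each
  formula then defines a language, which is recognized by a morphism into a
  finite aperiodic monoid. Restrict these morphisms to the letters whose bits
  are all zero, and let $h$ be their product, seen as a map onto its image.
  For (b), relativize to the relevant factors the sentences that define the
  languages $h^{-1}(m)$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}[Carton and Dartois~\cite{CD15}]\label{thm:main}
  A partial function from $A^*$ to $B^*$ is realized by an aperiodic two-way
  transducer if and only if it is realized by an $\FO$-transduction. Both
  translations are effective.
\end{theorem}

If formulas are evaluated without endmarkers, the statement holds for all
functions that do not map the empty word to a nonempty word, a restriction
which we have seen to be necessary. The two implications are
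Theorems~\ref{thm:easy} and~\ref{thm:hard}. We begin with the tool on which
the second one rests.

\section{Cancellation of letters}\label{sec:probe}

Let $h\colon\hA^*\to M$ be a morphism into a finite monoid. In general, $s$
cannot be recovered from $s\,h(a)$ and~$a$. We show that a two-way machine can
compute a set of candidates for $s$ within which it can be recovered, and do
so without losing its position.

A \emph{sweep} is a phase of a computation in which the head moves in one
direction, and the state changes only through registers with values in $M$.
Each register is multiplied by the image of each letter passed, on the right
if the head moves right and on the left otherwise.

\begin{lemma}\label{lem:probe}
  There is a deterministic finite-state two-way procedure, the \emph{probe},
  with a single starting state and made of at most four successive sweeps,
  that has the following properties. Suppose it is started at a position $i$,
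  with letter $a$, of a finite or infinite word.
  \begin{enumerate}
  \item[(a)] If it terminates, then it is back at $i$ and holds two sets
    $L_i,R_i\subseteq M$ such that $s\mapsto s\,h(a)$ is injective on $L_i$
    and $t\mapsto h(a)\,t$ is injective on $R_i$.
  \item[(b)] On a marked word it does terminate, and the context of $i$
    belongs to $L_i\times R_i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $a_j$ for the letter at position $j$. For $j\leq i$, let
  \[
    m_j=h(a_j\cdots a_{i-1})
    \qquad\text{and}\qquad
    X_j=\begin{cases}\{m_j\}&\text{if }a_j=\lm,\\
                     Mm_j&\text{otherwise.}\end{cases}
  \]
  The probe remembers $a$ and moves left, computing $m_i=1,m_{i-1},\dots$,
  until the first $j$ such that $s\mapsto s\,h(a)$ is injective on $X_j$. It
  sets $L_i=X_j$. On a marked word, this happens on $\lm$ at the latest, and
  every $X_j$ contains the image of the prefix before~$i$.

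  If $j=i$, the head has not moved. Otherwise the test failed on $X_{j+1}$,
  which is therefore $Mm_{j+1}$. So there are $r,r'\in M$ with
  \[
    r\,m_{j+1}\neq r'm_{j+1}
    \qquad\text{and}\qquad
    r\,m_{j+1}\,h(a)=r'm_{j+1}\,h(a).
  \]
  The probe arrived at $j$ with $m_{j+1}$ in memory, so it can choose such a
  pair by a fixed rule. It then moves right, multiplying $r$ and $r'$ by
  $h(a_{j+1}),h(a_{j+2}),\dots$, and stops on the first letter that makes them
  equal. As equal elements stay equal, it stops exactly at~$i$.

  The set $R_i$ is then computed by the mirror image of this procedure, with
  $\rmk$ in place of~$\lm$.
\end{proof}

Since the probe has a single starting state, $L_i$ and $R_i$ depend only on
the word and on~$i$.

\begin{example}
  Let $A=\{a,b,c\}$, and let $h(w)$ record the last letter of $w$ that belongs
  to $\{a,b\}$, if any. On a letter $c$, the probe obtains $L_i=M$ without
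  moving. On a letter $a$ or $b$, it crosses the preceding block of $c$'s,
  obtains a singleton from the letter before this block, and crosses the block
  back.
\end{example}

\section{From aperiodic two-way transducers to $\FO$-transductions}
\label{sec:easy}

The nodes of the transduction will be the letters produced along the run, in
chronological order.

\begin{theorem}\label{thm:easy}
  Every aperiodic two-way transducer can be effectively converted into an
  equivalent $\FO$-transduction.
\end{theorem}

\begin{proof}
  Let $\eta$ be the morphism onto the transition monoid, extended by
  $\eta(\lm)=\eta(\rmk)=1$. Given positions $i$ and $j$ of a marked word, call
  \emph{special} these two positions and the endmarkers. The $\eta$-profile of
  $(i,j)$ gives the order of the special positions, their letters, and the
  behaviors of the factors between them. For each configuration at a special
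  position, it thus determines the next such configuration, or that there is
  none. Hence it determines whether the run from $(p,i)$ reaches $(q,j)$. By
  Lemma~\ref{lem:profile}(b), this relation between $i$ and $j$ is
  $\FO$-definable on marked words, for all states $p$ and~$q$.

  The domain formula says that the word is marked and that the initial
  configuration reaches $\rmk$ in a final state. The copies are the pairs
  $(q,k)$, where $q\in Q$ and $k$ is at most the length of the longest output
  of a transition. Copy $(q,k)$ of a position $i$ with letter $a$ is a node
  labelled $b$ if the initial configuration reaches $(q,i)$, the transducer
  does not halt there, and $b$ is the $k$th letter of $\gamma(q,a)$. Nodes
  from different configurations are ordered by reachability, and nodes from
  the same configuration by~$k$. An accepting run repeats no configuration, so
  this is the order in which the letters are produced.
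\end{proof}

\section{From $\FO$-transductions to aperiodic two-way transducers}
\label{sec:hard}

We first arrange that the output can be followed one position at a time. We
then reduce aperiodicity to a property of runs on periodic words, and finally
build the transducer.

\subsection{Local transductions}

From now on a node may also be labelled by the empty word~$\epsilon$.

\begin{definition}[Local transduction]
  A transduction is \emph{local} if, on every word of its domain, consecutive
  nodes lie at equal or adjacent positions, the first node is copy $1$ of
  $\rmk$, and the last node lies on $\rmk$ and is labelled~$\epsilon$.
\end{definition}

In Example~\ref{exa:double}, the output jumps from the last letter of the
input back to the first. We fill such jumps with nodes labelled~$\epsilon$.

\begin{lemma}\label{lem:local}
  Every $\FO$-transduction can be effectively converted into an equivalent
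  local one.
\end{lemma}

\begin{proof}
  Using two new copies, add a first and a last node on $\rmk$, both
  labelled~$\epsilon$. Say that a node \emph{jumps over} $i$ if $i$ lies
  strictly between its position and that of the next node.

  The number of nodes that jump over a position $i$ is bounded. Indeed, let
  $g$ be given by Lemma~\ref{lem:profile}(a) for the formulas saying that the
  node $(c',y)$ comes immediately after the node $(c,x)$. Suppose that $(c,j)$
  and $(c,j')$ jump over $i$, that $j,j'<i$, and that $j$ and $j'$ have the
  same $g$-profile in the prefix before~$i$. Then $(j,k)$ and $(j',k)$ have
  the same profile in the whole word for every $k>i$. So the two nodes are
  followed by the same node, and $j=j'$. The number of nodes jumping over $i$
  from the left is therefore at most the number of copies times the number of
  profiles. The same holds from the right.

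  A \emph{visit} to $i$ is a pair $(\nu,i)$, where the node $\nu$ lies at $i$
  or jumps over~$i$. Its label is that of $\nu$ in the first case, and
  $\epsilon$ in the second. Order the visits by $\nu$, and then by the
  distance from the position of $\nu$ to~$i$. Their labels spell the output,
  and consecutive visits are at equal or adjacent positions. A visit is given
  by a copy and two positions. In these terms, the visits, their labels and
  their order are $\FO$-definable, since the positions over which $\nu$ jumps
  all lie on one side of it. Each position has at most $K$ visits, for some
  computable constant $K$, and being the $k$th visit to a position is
  $\FO$-definable for each $k\leq K$. We take $\{1,\dots,K\}$ as the new set
  of copies, the node $(k,i)$ being the $k$th visit to~$i$.
\end{proof}

\subsection{Aperiodicity by periodic inputs}

Let $u\in A^+$. A run on the right-infinite word $uuu\cdots$, from any
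configuration, \emph{escapes} if it never leaves the word and visits
infinitely many positions. It \emph{stabilizes} if it passes through some
configuration $(q,i)$ and later through $(q,i+|u|)$. The definitions for the
left-infinite word $\cdots uuu$ are symmetric.

\begin{lemma}\label{lem:criterion}
  If for all $u\in A^+$ every escaping run on $uuu\cdots$ or on $\cdots uuu$
  stabilizes, then the transducer is aperiodic.
\end{lemma}

\begin{proof}
  We show that the behaviors of $u^n$ are eventually constant. By symmetry, it
  is enough to treat $\bh_{\ell\ell}$ and $\bh_{\ell r}$. For the first, note
  that $\bh_{\ell\ell}(u^n)\subseteq\bh_{\ell\ell}(u^{n+1})\subseteq Q^2$.

  For the second, fix a state $p$ and let $\rho$ be the run on $uuu\cdots$
  from $(p,1)$. Then $(p,p')\in\bh_{\ell r}(u^n)$ if and only if $\rho$
  reaches position $n|u|+1$ and is in state $p'$ when it first does so. If
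  $\rho$ does not escape, there is no such $p'$ for large~$n$. Otherwise
  $\rho$ passes through some $(q,i)$ and later through $(q,i+|u|)$. By
  determinism, the run from the second configuration is the run from the first
  one, translated by~$|u|$. So if $j$ lies beyond all positions visited up to
  the second configuration, then $\rho$ first reaches $j$ and $j+|u|$ in the
  same state. Hence $p'$ is the same for all large~$n$.
\end{proof}

\subsection{Construction of the aperiodic transducer}

Let $T$ be a local $\FO$-transduction. For all copies $c,c'$, labels $b$ and
moves $d\in\{-1,0,+1\}$, the following are first-order properties of a
position $i$ in a word $z\in\hA^*$:
\begin{itemize}
\item $z$ is in the domain of $T$, and $(c,i)$ is a node labelled $b$ whose
  next node is $(c',i+d)$;
\item $z$ is in the domain of $T$, and $(c,i)$ is the last node.
\end{itemize}
Let $h\colon\hA^*\to M$ be given by Lemma~\ref{lem:profile}(a) for these
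properties. We set $\tau(c,s,a,t)=(b,c',d)$ if the first one holds at the
positions with profile $(s,a,t)$, and $\tau(c,s,a,t)=\mathsf{stop}$ if the
second one does. Otherwise $\tau(c,s,a,t)$ is undefined. We also set
\[
  \pi_{-1}(s,a,t)=(s,\,h(a)t),\qquad
  \pi_{0}(s,a,t)=(s,t),\qquad
  \pi_{+1}(s,a,t)=(s\,h(a),\,t).
\]
Thus $\pi_{-1}$ and $\pi_{+1}$ give the images of the two parts of the word
when it is cut just before and just after the position.

The transducer $\cA_T$ works in \emph{rounds}. A round begins in a state
$\langle c,d,\sigma\rangle$, where $c$ is a copy, $d$ is the last move and
$\sigma\in M^2$. At a position $i$ with letter $a$, it proceeds as follows.
\begin{enumerate}
\item Run the probe, keeping $\langle c,d,\sigma\rangle$ in memory.
\item Find $(s,t)\in L_i\times R_i$ such that $\pi_{-d}(s,a,t)=\sigma$. By
  Lemma~\ref{lem:probe}(a) there is at most one such pair. We call it the
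  \emph{presumed context} of the round.
\item If $\tau(c,s,a,t)=(b,c',d')$, output $b$, move by $d'$, and begin a
  round in state $\langle c',d',\pi_{d'}(s,a,t)\rangle$. If
  $\tau(c,s,a,t)=\mathsf{stop}$, halt in the final state.
\end{enumerate}
If step~2 has no solution or $\tau$ is undefined in step~3, the transducer
halts in a non-final state. Initially, it sweeps from $\lm$ to $\rmk$ to
compute the context $(s,1)$ of $\rmk$, and begins a round there in state
$\langle 1,0,(s,1)\rangle$. Transitions that would move outwards from an
endmarker are left undefined.

The next lemma is the reason for running the probe in every round. If a run
starts in the middle of a round, we do not count this first fragment as a
round.

\begin{lemma}\label{lem:consistent}
  Consider a run of $\cA_T$ from any configuration, on any finite or infinite
  word with letters $a_i$. All contexts presumed at a given position $i$ are
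  equal, say to $(s_i,t_i)$. If contexts are presumed at both $i$ and $i+1$,
  then
  \begin{equation}\label{eq:step}
    s_{i+1}=s_i\,h(a_i)
    \qquad\text{and}\qquad
    t_i=h(a_{i+1})\,t_{i+1}.
  \end{equation}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:probe}(a), the equations $s'=s\,h(a_i)$ and
  $t=h(a_{i+1})\,t'$ define a partial bijection between the pairs
  $(s,t)\in L_i\times R_i$ and the pairs $(s',t')\in L_{i+1}\times R_{i+1}$.
  It depends only on the word and on~$i$. By steps~2 and~3, passing from a
  round at $i$ to a round at $i+1$ applies this bijection to the presumed
  context, passing from $i+1$ to $i$ applies its inverse, and staying in place
  changes nothing. Along a walk on a line that returns to its starting point,
  these maps cancel out.
\end{proof}

\begin{theorem}\label{thm:hard}
  Every $\FO$-transduction can be effectively converted into an equivalent
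  aperiodic two-way transducer.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:local}, we may assume that the transduction $T$ is local.
  Consider the run of $\cA_T$ from the initial configuration on a marked word.
  By induction, every round presumes the true context, since the true context
  solves the equation of step~2 and belongs to $L_i\times R_i$ by
  Lemma~\ref{lem:probe}(b). If the word is outside the domain of $T$, the
  first round rejects it. Otherwise the rounds go through the nodes in order,
  output their labels, and accept on~$\rmk$. So $\cA_T$ is equivalent to~$T$.

  For aperiodicity we use Lemma~\ref{lem:criterion}. Let $\rho$ be an escaping
  run on $uuu\cdots$, the argument for $\cdots uuu$ being symmetric. If only
  finitely many rounds begin in $\rho$, then $\rho$ ends with an infinite
  sweep to the right. Each further period multiplies the registers by the same
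  element of~$M$. As $M$ is aperiodic, $\rho$ stabilizes.

  Suppose now that $\rho$ has infinitely many rounds. An escaping run repeats
  no configuration, so the positions of the rounds form an infinite interval
  $\{i_0,i_0+1,\dots\}$. Discard the part of $\rho$ before some round
  at~$i_0$. Let $i_n=i_0+n|u|$, and let $c_n$ be the copy with which the first
  round at $i_n$ begins. The letters from $i_0$ to $i_n$ spell $(av)^na$, for
  a letter $a$ and a word $v$ that do not depend on~$n$. We show that the
  first round at $i_n$ begins in the same state for all large~$n$.

  Let $(s_i,t_i)$ be as in Lemma~\ref{lem:consistent}, let $e=h(va)$, and
  choose $N$ with $e^{N+1}=e^N$. By~\eqref{eq:step},
  \[
    t_{i_n}=e^{N+1}\,t_{i_{n+N+1}}=e^{N}\,t_{i_{n+N+1}}=t_{i_{n+1}},
  \]
  so all the $t_{i_n}$ are equal. Since $h$ is surjective, there are words $x$
  and $y$ such that $h(x)=s_{i_0}$ and $h(y)=t_{i_n}$ for all~$n$. Consider
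  the word
  \[
    z_n=x\,(av)^na\,y,
  \]
  with its positions numbered so that $(av)^na$ occupies $i_0,\dots,i_n$. The
  true contexts in $z_n$ satisfy the recurrences~\eqref{eq:step}, with left
  component $s_{i_0}$ at $i_0$ and right component $t_{i_n}$ at~$i_n$. Hence
  \emph{the contexts that $\rho$ presumes at $i_0,\dots,i_n$ are the true
  contexts in~$z_n$.}

  As $\tau$ is defined in the first round, $z_n$ is in the domain of $T$ and
  $(c_0,i_0)$ is one of its nodes. By the definition of $\tau$, the rounds of
  $\rho$ up to the first one at $i_n$ then go through consecutive nodes
  of~$z_n$. So, for $n\geq1$,
  \begin{center}
    $(c_n,i_n)$ is the first node at position $i_n$ that comes after
    $(c_0,i_0)$ in the output on~$z_n$.
  \end{center}
  For each copy $c$, the equality $c_n=c$ is therefore expressed by a fixed
  first-order formula, applied to $(i_0,i_n)$ in~$z_n$. These two positions
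  carry the letter $a$ and delimit the factors $x$, $v(av)^{n-1}$ and~$y$.
  Their profile under any morphism into a finite aperiodic monoid is thus
  eventually constant. By Lemma~\ref{lem:profile}(a), so is~$c_n$.

  Finally, for $n\geq 1$ the first round at $i_n$ follows a round at $i_n-1$,
  so it begins in the state
  \[
    \bigl\langle\, c_n,\ +1,\ \bigl(h(x)h(av)^n,\ h(ay)\bigr)\bigr\rangle .
  \]
  This state is the same for all large $n$, and $\rho$ stabilizes.
\end{proof}

\section{Conclusion}

Once the stored information evolves reversibly, arbitrary runs of the
transducer can be read off the formulas, and aperiodicity no longer has to be
carried through a chain of constructions. Closure under composition becomes a
consequence of Theorem~\ref{thm:main}: $\FO$-transductions compose by
substitution of formulas, hence so do aperiodic two-way transducers.

Neither the construction of $\cA_T$ nor its correctness uses the aperiodicity
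of~$M$. With B\"uchi's theorem in place of that of Sch\"utzenberger,
McNaughton and Papert, the same two translations therefore prove the theorem
of Engelfriet and Hoogeboom.

\end{document}
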